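# Bott vanishing and polyvector fields on flag varieties via holomorphic Morse theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a flag variety $G/P$, in any characteristic, satisfies Bott vanishing only if it is a product of projective spaces. This settles a conjecture of Buch, Thomsen, Lauritzen and Mehta. We also determine all complex generalised Grassmannians whose polyvector fields have no higher cohomology. The Belmans–Smirnov conjecture on this question fails for $\mathrm{OGr}(n-1,2n+1)$ for every $n\ge4$, and holds in all other cases. The main tool is the top weight of Wu's instanton spectral sequence.

## 1. Introduction

A smooth projective variety $X$ satisfies **Bott vanishing** if
$$H^q(X,\Omega_X^p\otimes L)=0\quad\text{for all } q>0,\ p\ge0 \text{ and all ample } L.$$
It is **Hochschild global** if $H^q(X,\Lambda^pT_X)=0$ for all $q>0$ and $p\geq0$. For a Fano variety, the second condition is the case $L=\det T_X$ of the first.

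A *flag variety* is a quotient $G/P$ of a semisimple group by a reduced parabolic subgroup. It is a *generalised Grassmannian* if $G$ is simple and $P=P_k$ is maximal. We use Bourbaki's numbering and coordinates.

### Two conjectures and what was known

Projective spaces, and more generally smooth projective toric varieties, satisfy Bott vanishing in every characteristic [Bo, BTLM]. Buch, Thomsen, Lauritzen and Mehta posed the following problem in [BTLM, Remark 2]. We use the formulation of [Be, Conjecture A].

**Conjecture 1.** A flag variety that is not a product of projective spaces does not satisfy Bott vanishing.

Belmans and Smirnov proved that the (co)minuscule and (co)adjoint complex Grassmannians are Hochschild global [BS, Theorem A]. We call these *special*. They are the $G/P_k$ in this table.

| $G$ | $A_n$ | $B_n,\ C_n$ | $D_n$ | $E_6$ | $E_7$ | $E_8$ | $F_4$ | $G_2$ |
|---|---|---|---|---|---|---|---|---|
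| $k$ | all | $1,2,n$ | $1,2,n-1,n$ | $1,2,6$ | $1,7$ | $8$ | $1,4$ | $1,2$ |

**Conjecture 2** [BS, Conjecture F]. No other generalised Grassmannian is Hochschild global.

The best previous results are as follows.

- Conjecture 1 was proved for Hermitian symmetric spaces and point–hyperplane incidence varieties in [BTLM], using Snow's computations [Sn]. Paramasamy treated full flag varieties [Pa], and Belmans treated (co)adjoint varieties [Be].
- Fonarev [Fo] proved Conjecture 2 in types $B,C,D$, except for $B_n/P_{n-1}=\mathrm{OGr}(n-1,2n+1)$ with $n\ge4$. This gives Conjecture 1 for the varieties he treats.
- Belmans and Smirnov checked Conjecture 2 by computer up to rank 10, except for type $E_8$ and for $\mathrm{OGr}(n-1,2n+1)$. They warned that this family might be an exception [BS, Remark 1]. Fonarev asks whether it is Hochschild global, and notes that the question is open even for $\mathrm{OGr}(3,9)$.

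### New results

**Theorem A.** Let $X$ be a flag variety over an algebraically closed field of any characteristic. If $X$ is not a product of projective spaces, then $H^1(X,\Omega^p_X\otimes L)\ne0$ for some $p$ and some ample $L$. In particular, Conjecture 1 is true.

**Theorem B.** A complex generalised Grassmannian is Hochschild global if and only if it is special or is $\mathrm{OGr}(n-1,2n+1)$ with $n\ge 4$.

Theorem B answers Fonarev's question, disproves Conjecture 2, and gives the correct classification. Its new cases are the family $\mathrm{OGr}(n-1,2n+1)$ and the seven non-special Grassmannians of type $E_8$. Our argument covers all the other non-special cases too, without a computer.

The method also applies to varieties that are not homogeneous.

**Corollary C.** Let $G$ be a simply laced complex semisimple group. A smooth Schubert variety in $G/B$ satisfies Bott vanishing if and only if it is toric.

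### Method

Wu [Wu, §3.2] filters a manifold with a torus action by its Białynicki-Birula cells. He obtains a spectral sequence from the local cohomology of the cells to the cohomology of an equivariant bundle. On a flag variety this extends Kempf's Cousin complex [Ke].

We show that for $\Omega^p\otimes L$, and for globally generated bundles, only the open cell contributes to the top weight. A non-zero class on the corresponding fixed component therefore gives a non-zero class on $X$. This avoids the possible cancellations that obstruct a direct use of Bott's theorem on $X$. Weight estimates of the same kind underlie Teleman's quantization theorem [Te], and on $G/P$ the argument is related to the familiar truncation to Levi subgroups.

The vanishing half of Theorem B is separate. It uses Koszul resolutions and a signed form of an inequality of Diaconis and Graham [DG].

We work over $\mathbb C$, except in the last step of the proof of Theorem A.

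## 2. The top weight of the instanton spectral sequence

Let $\mathbb G_m$ act on a smooth connected projective variety $X$, with fixed components $F_0,\dots,F_s$. Put
$$X_i=\{x\in X:\lim_{t\to0}t\cdot x\in F_i\}.$$
Let $N_i^-$ be the part of $T_X|_{F_i}$ of negative weight. We use the following theorem of Białynicki-Birula [BB1, BB2].

- Each $X_i$ is smooth and locally closed, and the limit map $\pi_i:X_i\to F_i$ is an affine space bundle.
- The normal bundle $\nu_i$ of $X_i$ in $X$ restricts to $N_i^-$ on $F_i$.
- The components can be numbered so that every $X_{\le i}=X_0\cup\dots\cup X_i$ is open.

With this numbering, $F=F_0$ is the only component with $N_i^-=0$. We call it the **source**. For $i>0$, the weight $\delta_i$ of $\det N_i^-$ is negative.

The group acts on sections by $(t\sigma)(x)=t\,\sigma(t^{-1}x)$. A subscript $m$ denotes the part of weight $m$. For an equivariant vector bundle $E$, let $e_i$ be the largest weight of $E|_{F_i}$.

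**Lemma 2.1.** Let $\mathcal E$ be an equivariant vector bundle on $X_i$ whose weights along $F_i$ are at most $m$. Then all weights of $H^q(X_i,\mathcal E)$ are at most $m$, and
$$H^q(X_i,\mathcal E)_m\cong H^q\big(F_i,(\mathcal E|_{F_i})_m\big).$$

*Proof.* The algebra $\mathcal A=\pi_{i*}\mathcal O_{X_i}$ is graded in degrees $\le0$, with $\mathcal A_0=\mathcal O_{F_i}$. The graded module $\mathcal M=\pi_{i*}\mathcal E$ is locally finitely generated over $\mathcal A$, so its degrees are bounded above. Moreover $\mathcal M/\mathcal A_{<0}\mathcal M=\mathcal E|_{F_i}$.

The submodule $\mathcal A_{<0}\mathcal M$ vanishes in the top degree of $\mathcal M$ and above. Hence that top degree is at most $m$, and $\mathcal M_m=(\mathcal E|_{F_i})_m$. Finally, $H^q(X_i,\mathcal E)=H^q(F_i,\mathcal M)$ because $\pi_i$ is affine. ∎

**Proposition 2.2.** Suppose that $e_0\le m$ and that $e_i+\delta_i<m$ for all $i>0$. Then for every $q$, restriction induces an isomorphism
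$$H^q(X,E)_m\cong H^q\big(F,(E|_F)_m\big).$$

*Proof.* Fix $i>0$. The cell $X_i$ is smooth and closed in $X_{\le i}$, say of codimension $c$ and with ideal sheaf $\mathcal I$. The local cohomology sheaves of $E$ along $X_i$ vanish outside degree $c$. In degree $c$ we have the increasing union
$$\mathcal H^c_{X_i}(E)=\bigcup_{a\ge0}\mathcal Ext^c(\mathcal O/\mathcal I^{a+1},E),$$
whose successive quotients are the equivariant bundles
$$E|_{X_i}\otimes\det\nu_i\otimes S^a\nu_i .$$
Their weights along $F_i$ are at most $e_i+\delta_i<m$. By Lemma 2.1, their cohomology vanishes in weight $m$. Cohomology commutes with increasing unions, so $H^q_{X_i}(X_{\le i},E)_m=0$ for all $q$.

These local cohomology groups are the terms of Wu's spectral sequence. Their long exact sequences give
$$H^q(X_{\le i},E)_m\cong H^q(X_{\le i-1},E)_m\qquad(i>0).$$
Thus $H^q(X,E)_m\cong H^q(X_0,E)_m$. Now apply Lemma 2.1 to $X_0$. ∎

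**Corollary 2.3.** Let $F$ be the source of $X$.

1. If $L$ is ample on $X$, then $H^q(F,\Omega_F^p\otimes L|_F)$ is a direct summand of $H^q(X,\Omega_X^p\otimes L)$ for all $p,q$.
2. Let $E$ be equivariant and globally generated, and let $E^{\rm top}$ be the summand of $E|_F$ of largest weight. Then $H^q(F,E^{\rm top})$ is a direct summand of $H^q(X,E)$ for all $q$.

*Proof.* (1) Linearise $L$, and let $\mu_i$ be its weight on $F_i$. If $i>0$, then $N_i^-\neq0$, so there is a non-fixed point $x$ with $\lim_{t\to\infty}t\cdot x\in F_i$. Its orbit map extends to a non-constant map $f:\mathbb P^1\to X$. If $f(0)\in F_j$, then
$$\mu_j-\mu_i=\deg f^*L>0.$$
So the maximum of the $\mu_i$ is attained only at $i=0$.

The positive weights of $\Omega_X|_{F_i}$ add up to $-\delta_i$. For $E=\Omega_X^p\otimes L$ we therefore have $e_i+\delta_i\le\mu_i<\mu_0$ when $i>0$. On $F$, the weights of $\Omega_X$ are non-positive, and the part of weight zero is $\Omega_F$. Apply Proposition 2.2 with $m=\mu_0$.

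(2) The space $H^0(X,E)$ embeds in $H^0(X_0,E)$, so its weights are at most $e_0$ by Lemma 2.1. It surjects equivariantly onto the fibre of $E$ at each fixed point. Hence $e_i\le e_0$ for all $i$. Apply Proposition 2.2 with $m=e_0$. ∎

## 3. Sources in flag varieties

We may take $G$ simply connected. Let $B$ be the Borel subgroup of the *negative* roots. A parabolic subgroup $P\supset B$ is given by a set $\Sigma$ of marked nodes in the Dynkin diagram. The roots of its Levi subgroup form the subsystem $\Phi_P$ spanned by the unmarked simple roots. We write, for example, $B_3\{1,3\}$ for the diagram $B_3$ with nodes 1 and 3 marked.

Let $o\in X=G/P$ be the base point. The weights of $T_oX$ are the positive roots outside $\Phi_P$. Let $L_\lambda$ be the line bundle with weight $\lambda$ at $o$. The ample line bundles are the $L_\lambda$ with $\lambda=\sum_{i\in\Sigma}a_i\omega_i$ and all $a_i>0$.

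Every homogeneous bundle has a filtration whose factors are bundles $E_\mu$ induced by irreducible $P$-modules of highest weight $\mu$.

**Bott's theorem** [Bo]. If $\mu+\rho$ is singular, then $E_\mu$ is *acyclic*, meaning that all its cohomology vanishes. Otherwise $E_\mu$ has cohomology only in degree
$$\ell(\mu)=\#\{\beta>0:\langle\mu+\rho,\beta^\vee\rangle<0\}.$$
That group is the irreducible $G$-module of highest weight $w(\mu+\rho)-\rho$, where $w$ is the Weyl group element making $w(\mu+\rho)$ dominant.

A dominant coweight $\gamma$ defines a $\mathbb G_m$-action on $X$ through the adjoint group. Put $J=\{j:\gamma(\alpha_j)=0\}$, and let $M_J\subset G$ be the Levi subgroup centralising $\gamma$.

**Lemma 3.1.** The source of this action is $F_J=M_J\cdot o$. It is the flag variety of the subdiagram $J$ with marked set $\Sigma\cap J$. Every ample line bundle on $F_J$ is the restriction of an ample line bundle on $X$.

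*Proof.* The orbit $F_J=M_J/(M_J\cap P)$ is closed, connected and pointwise fixed. The weights of $\gamma$ on $T_oX$ are non-negative, and the part of weight zero is $T_oF_J$. So $F_J$ is a fixed component, and it is the source. Restriction of line bundles forgets the coefficients $a_i$ with $i\notin J$, which proves the last claim. ∎

Every subset $J$ occurs, by taking $\gamma=\sum_{i\notin J}\omega_i^\vee$.

## 4. Proof of Theorem A

Call a marked diagram *projective* if each connected component is unmarked, or is $A_n$ with just one end node marked, or is $C_n\{1\}$. Here $B_2\{2\}=C_2\{1\}$. Over any field, a projective diagram gives a product of projective spaces. Subdiagrams always carry the induced marking.

**Lemma 4.1.** A marked diagram that is not projective contains one of the following.

- **(a)** $A_3\{2\}$, $B_m\{1\}$ with $m\ge2$, $D_m\{1\}$ with $m\ge4$, $B_3\{3\}$, or $G_2\{1\}$.
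- **(b)** $A_m\{1,m\}$ with $m\ge2$, $B_2\{1,2\}$, $B_3\{1,3\}$, $C_3\{2\}$, or $F_4\{4\}$.
- **(c)** $G_2\{2\}$ or $G_2\{1,2\}$.

*Proof.* We may assume that the diagram is connected.

Suppose first that it has at least two marks. A shortest path between two marks is a chain with exactly its two ends marked. Such a chain is in the list, with three exceptions, each of which contains a diagram of the list:

- $B_m\{1,m\}$ with $m\ge4$ contains $B_3\{3\}$;
- $C_m\{1,m\}$ with $m\ge3$ contains $B_2\{1\}$;
- $F_4\{1,4\}$ contains $B_3\{1\}$.

Now suppose that there is a single mark $k$. If $k$ has at least two neighbours, then together with two of them it forms $A_3\{2\}$, $C_3\{2\}$ or $B_3\{2\}$. The last of these contains $B_2\{1\}$.

If $k$ is an end node and the diagram has a branch node, take the path from $k$ to the branch node together with the other two neighbours of the branch node. This is $D_m\{1\}$ with $m\ge4$.

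Finally, let $k$ be an end of a chain. The non-projective cases not already in the list are $B_n\{n\}$ with $n\ge4$, $C_n\{n\}$ with $n\ge3$, and $F_4\{1\}$. They contain $B_3\{3\}$, $B_2\{1\}$ and $B_3\{1\}$ respectively. ∎

Failure of Bott vanishing is known for most of these diagrams [BTLM, Pa, Be]. We check all of them directly.

**Lemma 4.2.** Let $Y$ be the flag variety of a diagram in Lemma 4.1. Then $H^1(Y,\Omega^p_Y\otimes L)\ne0$ for some $p$ and some ample $L$.

*Proof.* **(a)** These varieties are smooth quadrics $Y\subset\mathbb P=\mathbb P^{d+1}$, of dimensions $d=4,\ 2m-1,\ 2m-2,\ 6,\ 5$ respectively. In particular $d\ge3$.

The Euler sequence gives $H^0(Y,T_{\mathbb P}(-2)|_Y)=0$. From
$$0\to T_Y(-2)\to T_{\mathbb P}(-2)|_Y\to\mathcal O_Y\to0$$
we get $H^1(Y,T_Y(-2))\ne0$. Since $T_Y(-2)=\Omega_Y^{d-1}(d-2)$, this proves the claim.

In cases (b) and (c) we exhibit a bundle $\Omega^p_Y\otimes L$ with negative Euler characteristic whose factors have cohomology only in degrees 0 and 1. Such a bundle has $H^1\ne0$.

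**(b)** Write $\det T_Y=L_\kappa$ and $d=\dim Y$. Then
$$T_Y\otimes L_{-\lambda}=\Omega_Y^{d-1}\otimes L_{\kappa-\lambda}.$$
The irreducible factors of $T_Y$ are obtained by grouping the roots of $T_oY$ according to their coefficients at the marked nodes. Subtracting $\lambda$ from the highest root in each group gives the highest weights of the factors of $T_Y\otimes L_{-\lambda}$:

| Diagram | $\kappa$ | $\lambda$ | Non-acyclic factors | Acyclic factors |
|---|---|---|---|---|
| $A_m\{1,m\}$ | $m(\omega_1+\omega_m)$ | $\omega_1+\omega_m$ | $-\alpha_1,\ -\alpha_m,\ 0$ | none |
| $B_2\{1,2\}$ | $2\omega_1+2\omega_2$ | $\omega_1$ | $-\alpha_1,\ -\alpha_2,\ 0$ | $\varepsilon_2$ |
| $B_3\{1,3\}$ | $3\omega_1+4\omega_3$ | $\omega_1$ | $-\alpha_1,\ -\alpha_3,\ 0$ | $\varepsilon_2,\ \varepsilon_2+\varepsilon_3-\varepsilon_1$ |
| $C_3\{2\}$ | $5\omega_2$ | $\omega_2$ | $-\alpha_2$ | $\alpha_1$ |
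| $F_4\{4\}$ | $11\omega_4$ | $\omega_4$ | $-\alpha_4$ | $\omega_1-\omega_4$ |

For $\mu=\varepsilon_2+\varepsilon_3-\varepsilon_1$, the weight $\mu+\rho=(\frac32,\frac52,\frac32)$ is singular. Each other weight in the last column pairs to $-1$ with a simple coroot, so its bundle is also acyclic.

By Bott's theorem, $E_{-\alpha_i}$ has only $H^1=\mathbb C$, and $E_0$ has only $H^0=\mathbb C$. So the Euler characteristic is $-1$ in every row. In every row $L_{\kappa-\lambda}$ is ample.

**(c)** Write $(x,y)=x\omega_1+y\omega_2$. The positive roots of $G_2$ are
$$\alpha_1=(2,-1),\quad \alpha_2=(-3,2),\quad(-1,1),\quad(1,0),\quad(3,-1),\quad(0,1).$$
The simple reflections are $s_1(x,y)=(-x,x+y)$ and $s_2(x,y)=(x+3y,-y)$.

On $G_2\{2\}$, the factors of $\Omega_Y$ are $E_{-\alpha_2}$, of rank 4, and $L_{-\omega_2}$. We have $\Lambda^2E_{-\alpha_2}=E_{-\alpha_1-2\alpha_2}\oplus L_{-\omega_2}$. Hence $\Omega^2_Y\otimes L_{\omega_2}$ has the factors $E_{2\alpha_1}$, $E_0$ and $E_{-\alpha_2}$. Since $s_2(2\alpha_1+\rho)=(2,1)$, the first has only $H^1=\mathbb C^7$. The Euler characteristic is $-7+1-1=-7$.

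On $G_2\{1,2\}$, consider $\Omega_Y^2\otimes L_\rho$. Its fifteen factors have $\mu+\rho=2\rho-\beta-\beta'$, where $\{\beta,\beta'\}$ runs over the pairs of distinct positive roots. These weights fall into three groups.

- Singular: $(0,2),(0,2),(3,0),(4,0)$.
- Strictly dominant: $(3,1),(1,2),(2,1),(2,1),(1,1)$.
- Contributing in degree one: $(-3,4),(-1,3),(-2,3),(5,-1),(-1,2),(6,-1)$.

One simple reflection takes the weights of the third group to $(3,1),(1,2),(2,1),(2,1),(1,1),(3,1)$ respectively. In the Euler characteristic everything cancels except the last term. It is the module of highest weight $2\omega_1$, so the Euler characteristic is $-27$. ∎

**Proof of Theorem A.** The marked diagram of $X$ is not projective. Choose a subdiagram $J$ from Lemma 4.1.

First let the ground field be $\mathbb C$. By Lemmas 4.2 and 3.1, there are an integer $p$ and an ample $L_\lambda$ on $X$ such that $H^1(F_J,\Omega^p_{F_J}\otimes L_\lambda|_{F_J})\ne0$. Since $F_J$ is the source of a $\mathbb G_m$-action, Corollary 2.3(1) gives $H^1(X,\Omega_X^p\otimes L_\lambda)\neq0$.

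The flag variety of a given marked diagram has a smooth projective model over $\mathbb Z$. The bundle $L_\lambda$ is defined on this model and is ample on every fibre. Flat base change and upper semicontinuity of $h^1$ give the same non-vanishing over every field. ∎

**Proof of Corollary C.** Let $X_w=\overline{BwB/B}$ be smooth. If it is toric, it satisfies Bott vanishing.

Suppose it is not toric. Then a reduced word for $w$ repeats a letter $i$, because products of distinct simple reflections give toric Schubert varieties [Ka]. Between two consecutive occurrences of $i$ there is a letter $j$ adjacent to $i$, since the word is reduced. So $s_is_js_i\le w$ in the Bruhat order.

Put $J=\{i,j\}$, a subdiagram of type $A_2\{1,2\}$. Then $F_J=X_{s_is_js_i}\subset X_w$. The action in Lemma 3.1 preserves $X_w$. Inside $X_w$, the variety $F_J$ is still a fixed component with no negative normal weights, so it is the source. Lemmas 3.1 and 4.2 and Corollary 2.3(1) show that Bott vanishing fails on $X_w$. ∎

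*Remark.* A lift of Frobenius modulo $p^2$ implies Bott vanishing [BTLM, Theorem 3]. Theorem A therefore gives a new proof of the theorem of Achinger, Witaszek and Zdanowicz [AWZ] that a flag variety with such a lift is a product of projective spaces.

## 5. Theorem B: non-vanishing

An exact sequence of vector bundles $0\to A'\to A\to A''\to0$ gives two Koszul resolutions, with the displayed general term in homological degree $i$:
$$\cdots\to S^iA'\otimes\Lambda^{a-i}A\to\cdots\to\Lambda^aA\to\Lambda^aA''\to0,\tag{K1}$$
$$\cdots\to \Lambda^iA'\otimes S^{a-i}A\to\cdots\to S^aA\to S^aA''\to0.\tag{K2}$$
On $X=G/P$, let $\mathcal P$ be the bundle of Lie algebras of stabilisers. It fits into
$$0\to\mathcal P\to\mathfrak g\otimes\mathcal O_X\to T_X\to0.\tag{1}$$
In particular, every $\Lambda^pT_X$ is globally generated.

Let $\gamma$ be a dominant coweight with source $F$, and let $\mathfrak g=\bigoplus\mathfrak g_j$ be the grading it defines. On $F$, sequence (1) decomposes by weight:
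$$T_X|_F=\bigoplus_{j\ge0}T_j,\qquad 0\to K_j\to\mathfrak g_j\otimes\mathcal O_F\to T_j\to0.$$
Each $K_j$ is homogeneous on $F$. For $j>0$, its weights at $o$ are the positive roots $\beta\in\Phi_P$ with $\gamma(\beta)=j$.

Let $d$ be the maximum of $\gamma$ on $\Phi_P$, and assume $d>0$. Put
$$K=K_d,\qquad r=\sum_{j>d}\dim\mathfrak g_j.$$

**Proposition 5.1.** Let $m>a\ge1$. Suppose that $S^iK$ is acyclic for $0<i<a$, and that $S^aK$ has non-zero cohomology exactly in degree $m$. Then
$$H^{m-a}(X,\Lambda^{r+a}T_X)\ne0.$$

*Proof.* Resolve $\Lambda^aT_d$ by (K1). Only two terms have cohomology. The term $\Lambda^a\mathfrak g_d\otimes\mathcal O_F$ contributes in total degree $0$, and $S^aK$ contributes in total degree $m-a>0$. No differential can leave or reach the second contribution. Hence
$$H^{m-a}(F,\Lambda^aT_d)\cong H^m(F,S^aK)\neq0.$$
In particular $a\le\operatorname{rank}T_d$.

For $j>d$ we have $K_j=0$, so $T_j$ is trivial of rank $\dim\mathfrak g_j$. The summand of largest weight in $\Lambda^{r+a}T_X|_F$ is therefore
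$$\Lambda^aT_d\otimes\bigotimes_{j>d}\det T_j\cong\Lambda^aT_d.$$
Apply Corollary 2.3(2). ∎

Now let $X=G/P_k$ and $\gamma(\alpha_k)=0$. Then $F$ has Picard rank one. Write $\det T_F=\mathcal O_F(\iota)$.

Suppose that the maximum $d$ is attained by a single root $\beta\in\Phi_P$. Then $K=\mathcal O_F(-c)$, where $c=-\langle\beta,\alpha_k^\vee\rangle$. The bundle $\mathcal O_F(-t)$ is acyclic for $0<t<\iota$, and has non-zero cohomology exactly in degree $\dim F$ for $t\ge\iota$. By Proposition 5.1, $X$ is not Hochschild global provided that
$$c>0\quad\text{and}\quad\dim F>\lceil\iota/c\rceil.\tag{2}$$

The following table gives suitable choices of $\gamma$. The variety $F$ is read off by deleting the nodes on which $\gamma$ is non-zero. We write $\mathbb S_m=D_m/P_m$ for the spinor variety, which has dimension $m(m-1)/2$ and index $2m-2$.

| $X$ | $\gamma$ | $\beta$ | $F$ | $(\dim F,\iota)$ |
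|---|---|---|---|---|
| $C_n/P_k$, $3\le k\le n-1$ | $\varepsilon_1+\dots+\varepsilon_{k+1}$ | $2\varepsilon_{k+1}$ | $\mathbb P^k$ | $(k,k+1)$ |
| $B_n/P_k$, $D_n/P_k$, $3\le k\le n-2$ | $\varepsilon_1+\dots+\varepsilon_{k+2}$ | $\varepsilon_{k+1}+\varepsilon_{k+2}$ | $\mathrm{Gr}(k,k+2)$ | $(2k,k+2)$ |
| $E_8/P_1$ | $\omega_7^\vee$ | highest root of $\Phi_P=D_7$ | $E_6/P_1$ | $(16,12)$ |
| $E_n/P_2$, $n=7,8$ | $\omega_1^\vee+\omega_n^\vee$ | $\alpha_1+\alpha_3+\dots+\alpha_n$ | $\mathbb S_{n-2}$ | $(10,8),(15,10)$ |
| $E_n/P_3$, $n=6,7,8$ | $\omega_1^\vee$ | $\alpha_1$ | $\mathbb S_{n-1}$ | $(10,8),(15,10),(21,12)$ |
| $E_n/P_4$, $n=6,7,8$ | $\omega_2^\vee$ | $\alpha_2$ | $\mathrm{Gr}(3,n)$ | $(9,6),(12,7),(15,8)$ |
| $E_n/P_5$, $n=6,7,8$ | $\omega_6^\vee+\dots+\omega_n^\vee$ | $\alpha_6+\dots+\alpha_n$ | $\mathbb S_5$ | $(10,8)$ |
| $E_n/P_6$, $n=7,8$ | $\omega_7^\vee+\dots+\omega_n^\vee$ | $\alpha_7+\dots+\alpha_n$ | $E_6/P_6$ | $(16,12)$ |
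| $E_8/P_7$ | $\omega_8^\vee$ | $\alpha_8$ | $E_7/P_7$ | $(27,18)$ |
| $F_4/P_2$ | $\omega_1^\vee$ | $\alpha_1$ | $C_3/P_3$ | $(6,4)$ |

In the third row, $\beta=\alpha_2+\alpha_3+2(\alpha_4+\alpha_5+\alpha_6+\alpha_7)+\alpha_8$. It is the only root of $\Phi_P$ whose $\alpha_7$-coefficient is 2. In the first two rows, uniqueness of $\beta$ is clear in coordinates. In the remaining rows, $\gamma$ vanishes on all components of $\Phi_P$ except one of type $A$. It is positive on the end nodes of that component, whose highest root is $\beta$.

In the first row $c=2$, and in all other rows $c=1$. Thus (2) holds in every row. The first two rows recover the non-vanishing statements of [Fo, Theorems A and B], in the same degrees.

**The case $F_4/P_3$.** Take $\gamma=\omega_1^\vee$. Then $d=1$ and $r=1$. The subdiagram $J$ has type $C_3$, with simple roots
$$\alpha_4=\varepsilon_1-\varepsilon_2,\qquad\alpha_3=\varepsilon_2-\varepsilon_3,\qquad\alpha_2=2\varepsilon_3,$$
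and $F=C_3/P_2$. The bundle $K$ is irreducible of rank two, with weights $\alpha_1$ and $\alpha_1+\alpha_2$. Its highest weight $\alpha_1+\alpha_2$ pairs with $(\alpha_4^\vee,\alpha_3^\vee,\alpha_2^\vee)$ to give $(0,-2,1)$. In the coordinates of $C_3$ it is therefore $(-1,-1,1)$.

So $S^iK$ is irreducible, and its highest weight plus $\rho=(3,2,1)$ is
$$(3-i,\ 2-i,\ 1+i).$$
For $i=1,2,3$ this is $(2,1,2)$, $(1,0,3)$, $(0,-1,4)$, and each is singular. For $i=4$ it is $(-1,-2,5)$. This weight is regular, and it is negative on exactly five positive roots:
$$\varepsilon_1-\varepsilon_3,\quad\varepsilon_2-\varepsilon_3,\quad\varepsilon_1+\varepsilon_2,\quad2\varepsilon_1,\quad2\varepsilon_2.$$
Proposition 5.1, with $a=4$ and $m=5$, gives $H^1(F_4/P_3,\Lambda^5T)\ne0$.

Comparison with the table in §1 shows that we have treated every non-special $G/P_k$ except $B_n/P_{n-1}$ with $n\ge4$.

## 6. Theorem B: vanishing on $\mathrm{OGr}(n-1,2n+1)$

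In type $B_n$ we have $\rho=(n-\frac12,\dots,\frac32,\frac12)$. For $\mu\in\mathbb Z^n$ put $\|\mu\|=\sum_i|\mu_i|$. The next lemma adapts the Diaconis–Graham comparison between inversions and total displacement [DG].

**Lemma 6.1.** If $\mu\in\mathbb Z^n$ and $\mu+\rho$ is regular, then $\ell(\mu)\le\|\mu\|$.

*Proof.* Put $x=\mu+\rho$ and $R=\{\pm\rho_1,\dots,\pm\rho_n\}$. Define $f:R\to\mathbb Z+\frac12$ by $f(\pm\rho_i)=\pm x_i$. Regularity says that $f$ is injective. Let $s$ be the number of $i$ with $x_i<0$.

An *inversion* is a pair $a<b$ in $R$ with $f(a)>f(b)$. Each positive root $\varepsilon_i\pm\varepsilon_j$ that is negative on $x$ accounts for two inversions. Each root $\varepsilon_i$ that is negative on $x$ accounts for one. So there are exactly $2\ell(\mu)-s$ inversions. We split them into two classes.

- Suppose $f(a)\ge b$. Then $a<b\le f(a)$. For a fixed $a$ with $f(a)>a$, there are at most $f(a)-a$ such inversions.
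- Suppose $f(a)<b$. Then $f(b)<f(a)<b$. For a fixed $b$ with $f(b)<b$, injectivity of $f$ allows at most $b-f(b)-1$ such inversions.

Adding these bounds gives
$$2\ell(\mu)-s\le\sum_{a\in R}|f(a)-a|-\#\{b\in R:f(b)<b\}.$$
The sum equals $2\|\mu\|$. The last set contains every $\rho_i$ with $x_i<0$, so it has at least $s$ elements. The lemma follows. ∎

Combining this with Bott's theorem for each irreducible factor gives the following statement.

**(∗)** Let $E$ be a homogeneous bundle on a flag variety of type $B_n$. If all its weights $\mu$ lie in $\mathbb Z^n$ and satisfy $\|\mu\|\le t$, then $H^q(E)=0$ for $q>t$.

**Theorem 6.2.** For every $n\ge2$, the variety $X=\mathrm{OGr}(n-1,2n+1)$ is Hochschild global.

*Proof.* Let $V$ be the quadratic space of dimension $2n+1$, and let $U\subset V\otimes\mathcal O_X$ be the tautological bundle. Put $W=U^\perp/U$, a bundle of rank three.

The weights of $U$ are $-\varepsilon_1,\dots,-\varepsilon_{n-1}$. The weights of $W$ are $\varepsilon_n,0,-\varepsilon_n$, and **so are the weights of $\Lambda^2W$**. This is the point where we use that $W$ has rank three.

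Identify $\mathfrak{so}(V)$ with $\Lambda^2V$. The stabiliser bundle is then $\mathcal P=A+\Lambda^2U^\perp$, where $A=U\wedge V$. There are exact sequences
$$0\to A\to\mathcal P\to\Lambda^2W\to0,\qquad 0\to S^2U\to U\otimes V\to A\to0.$$
We claim that
$$H^q(X,S^j\mathcal P)=0\quad\text{for all } q>j\geq 0.\tag{3}$$

By the first sequence, $S^j\mathcal P$ has a filtration with factors $S^bA\otimes S^c(\Lambda^2W)$, where $b+c=j$. By the second sequence and (K2), each factor has a resolution whose term in homological degree $i$ is
$$\mathcal R_i=\Lambda^i(S^2U)\otimes S^{b-i}(U\otimes V)\otimes S^c(\Lambda^2W).$$

As a vector bundle, $U\otimes V$ is isomorphic to $U^{\oplus(2n+1)}$. Give it the homogeneous structure of this direct sum. The maps in the resolution need not respect the new structure, but we use it only to bound the cohomology of the individual terms.

With this structure, every weight $\mu$ of $\mathcal R_i$ lies in $\mathbb Z^n$ and satisfies
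$$\|\mu\|\le 2i+(b-i)+c=j+i.$$
By (∗), $H^{q+i}(X,\mathcal R_i)=0$ for all $i$ whenever $q>j$. Hence $H^q(X,S^bA\otimes S^c(\Lambda^2W))=0$ for $q>j$. This proves (3).

Finally, apply (K1) to sequence (1). It resolves $\Lambda^pT_X$ with the term $S^j\mathcal P\otimes\Lambda^{p-j}\mathfrak g$ in homological degree $j$. For $q>0$, all the groups $H^{q+j}(X,S^j\mathcal P)$ vanish by (3). Therefore $H^q(X,\Lambda^pT_X)=0$. ∎

**Proof of Theorem B.** The special Grassmannians are Hochschild global by [BS, Theorem A], and the varieties $\mathrm{OGr}(n-1,2n+1)$ are Hochschild global by Theorem 6.2. By §5, no other generalised Grassmannian is. ∎
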